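# Target mass effects in polarized deep-inelastic scattering: a uniformly convergent expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the expansion of the spin structure functions in powers of the nucleon mass $m$ converges. At fixed Bjorken $x$ and $Q^2>m^2$, it converges for $W^2>2m^2$. It diverges for $W^2<2m^2$ if the parton distributions are singular at $x=1$. We then compute the twist-2 and twist-3 mass corrections to the moments of $g_1$ and $g_2$ in the Bloom–Gilman variable $X=Q^2/(Q^2+W^2)$, in a closed form that exists for every $Q^2>0$. At fixed $X$ the structure functions are power series in $m^2/(Q^2+W^2)$ which converge in the whole physical region. The truncation error is uniform up to the endpoint and in the order of the moment. We show that the required regularity of the twist-2 distributions holds in next-to-leading-order QCD with the usual input parametrizations.

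## 1. Introduction

Much of the information on polarized parton densities at large $x$ comes from data with $Q^2$ and $W^2$ of a few GeV$^2$. There the nucleon mass cannot be neglected. Its kinematic effects were worked out for unpolarized scattering by Nachtmann [1] and by Georgi and Politzer [2], and for polarized Nachtmann moments in refs. [3,4]. Piccione and Ridolfi [5] expressed the Bjorken moments of $g_1$ and $g_2$ through the twist-2 and twist-3 matrix elements, to all orders in $m^2/Q^2$, and inverted them. Blümlein and Tkabladze [6] extended this to all electroweak structure functions.

The closed expressions can be used directly in a fit [7]. However, dynamical higher twists are known at best to a finite order in $1/Q^2$, and it has been argued that the mass corrections should be truncated at the same order [5,8]. The first-order formula of ref. [5] was used in this way in ref. [9]. This expansion has two weaknesses. The moment integrals from which it derives do not exist for $Q^2<m^2$. Moreover, its $k$-th term grows like $(nm^2/Q^2)^k$ with the order $n$ of the moment, so it is not uniform as $x\to1$.

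Its convergence has been studied numerically. Sidorov and Stamenov [8] found the first order accurate for $g_1$ when $W^2>4$ GeV$^2$ and $Q^2\le10$ GeV$^2$. Steffens, Brown, Melnitchouk and Sanches [10] summed about 300 terms of the series for $F_2$ with a trial distribution. They lost control of it near $W\simeq1.3$ GeV and left the systematics open. To our knowledge, the domain of convergence has not been determined and no truncation error has been bounded.

In this paper we find that domain exactly, and we construct an expansion that has neither weakness. It uses the scaling variable of Bloom and Gilman [11]. That this variable approximates Nachtmann's was pointed out in ref. [12]. We show that the corrections to this approximation form a uniformly convergent series.

In Sect. 2 we derive the moment formulae, their expansion to all orders, the error bound, and the radius of convergence at fixed $x$. In Sect. 3 we verify our regularity assumption in QCD and compare with refs. [8,10]. Sect. 4 contains our conclusions.

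## 2. Calculation

Let $\epsilon=m^2/Q^2$, $x=Q^2/(2m\nu)$ and $W^2=m^2+Q^2(1-x)/x$. For a function $f$ on $(0,1)$ define

$$
f_n=\int_0^1du\,u^{n-1}f(u),\qquad G_f(u)=\int_u^1\frac{du'}{u'}f(u'),\qquad H_f(u)=\int_u^1\frac{du'}{u'}G_f(u'). \tag{2.1}
$$

The moments of $G_f$ and $H_f$ are $f_n/n$ and $f_n/n^2$. The reduced matrix elements $a_n$ (twist 2) and $d_n$ (twist 3) of ref. [5] are the moments of two functions $a$ and $d$. Wilson coefficients are absorbed in them, so $a$ is the massless $g_1$ at the scale $Q^2$. An expansion in $\epsilon$ always means an expansion in $m^2$ with $a$ and $d$ held fixed.

We also set

$$
r=\sqrt{1+4\epsilon x^2},\quad \xi=\frac{2x}{1+r},\quad t=\epsilon\xi^2,\quad v=\frac1r=\frac{1-t}{1+t},\quad \theta=x\frac{\partial}{\partial x}=v\,\xi\frac{\partial}{\partial\xi}. \tag{2.2}
$$

Our starting point is the $x$-space result of ref. [5], which in this notation is

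$$
g_1=\theta^2\,\frac{H_a+2tH_d}{1+t}-2\,\theta\,\frac{t\,G_d}{1+t},\qquad
g_2=\theta(\theta+1)\,\frac{(1-t)H_d-H_a}{1+t}. \tag{2.3}
$$

All functions are evaluated at $\xi$. Using $\theta v=-v(1-v^2)$, $\theta H_f=-vG_f$ and $\theta G_f=-vf$, one obtains the explicit expressions of refs. [6,7]:

$$
\begin{aligned}
g_1={}&\tfrac12v(1+v)\big[v\,a+(1-v)(1+3v)G_a-(1-v)(3v^2-1)H_a\big]\\
&+v(1-v^2)\big[d-3vG_d+(3v^2-1)H_d\big],
\end{aligned}\tag{2.4}
$$

$$
\begin{aligned}
g_2={}&\tfrac12v^2(1+v)\big[-a+(3v-2)G_a+3v(1-v)H_a\big]\\
&+v^2\big[v\,d+(2-3v^2)G_d-3v(1-v^2)H_d\big].
\end{aligned}\tag{2.5}
$$

The coefficients are polynomials in $v$ of degree at most five. The terms of degree five are $\pm\frac32v^5(H_a-2H_d)$, with the upper sign for $g_1$.

We need one assumption on $a$ and $d$. Put $u=e^{-y}$. For $\alpha>0$ and $\beta\ge0$, we say that $f$ belongs to $\mathcal A(\alpha,\beta)$ if it is analytic in $y$ for $\mathrm{Re}\,y>0$ and, for each $\varphi<\pi/2$,

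$$
|f(u)|\le M_\varphi\,|u|^{-\alpha}|1-u|^\beta\qquad(|\arg y|\le\varphi). \tag{2.6}
$$

**We assume $a,d\in\mathcal A(\alpha,\beta)$.** In particular, they are analytic in the half disc

$$\Omega=\{|u|<1,\ \mathrm{Re}\,u>0\}.$$

The functions $G_f$ and $H_f$ belong to the same class. Indeed, $G_f$ is the integral of $f$ along the ray from $0$ to $y$. It is therefore $O(|y|^{\beta+1})$ for $|y|\le1$ and $O(e^{\alpha\,\mathrm{Re}\,y})$ for $|y|\ge1$.

**Moments in the Bloom–Gilman variable.** Define

$$
X=\frac{Q^2}{Q^2+W^2}=\frac{x}{1+\epsilon x},\qquad z=\epsilon X=\frac{m^2}{Q^2+W^2},\qquad \Delta(u)=1+\epsilon u(1-u). \tag{2.7}
$$

Since $1/x=1/\xi-\epsilon\xi$, we have $X=\xi/\Delta(\xi)$. Equivalently,

$$
\xi=X+z\,\xi(1-\xi). \tag{2.8}
$$

Differentiation gives

$$
\frac{dX}{d\xi}=\frac{1+t}{\Delta^2},\qquad \theta=(1-\epsilon X)\,X\frac{\partial}{\partial X}. \tag{2.9}
$$

For every $\epsilon\ge0$, therefore, $X$ increases from 0 to 1 as $\xi$ does. The physical region is $X\le1/(1+\epsilon)$. Outside it we define $g_1$ and $g_2$ by eqs. (2.4, 2.5) with $v=(1-t)/(1+t)$, which are regular for all $0<\xi<1$. The Bjorken moments of ref. [5] include an unphysical range in the same way [10].

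Consider the moments

$$\hat g_i^{\,n}=\int_0^1dX\,X^{n-1}g_i,\qquad \mathrm{Re}\,n>\alpha .$$

From eq. (2.9),

$$
\int_0^1dX\,X^{n-1}\frac{F(\xi)}{1+t}=\int_0^1du\,\frac{u^{n-1}F(u)}{\Delta^{n+1}}, \tag{2.10}
$$

$$
\int_0^1dX\,X^{n-1}\,\theta\phi=-\int_0^1dX\,\big[nX^{n-1}-(n+1)\epsilon X^n\big]\phi . \tag{2.11}
$$

We apply eq. (2.11) twice to eq. (2.3), and then use eq. (2.10). The boundary terms vanish at $X=1$ because $G_f(1)=H_f(1)=0$, and at $X=0$ because $\mathrm{Re}\,n>\alpha$. With $\zeta=\epsilon u/\Delta$ and

$$
J_n=n-(n+1)\zeta,\qquad K_n=n^2-(n+1)(2n+1)\zeta+(n+1)(n+2)\zeta^2,
$$

the result is

$$
\boxed{\ \hat g_1^{\,n}=\int_0^1du\,\frac{u^{n-1}}{[1+\epsilon u(1-u)]^{n+1}}\Big[K_n\big(H_a+2\epsilon u^2H_d\big)+2\epsilon u^2J_nG_d\Big]\ } \tag{2.12}
$$

$$
\boxed{\ \hat g_2^{\,n}=\int_0^1du\,\frac{u^{n-1}}{[1+\epsilon u(1-u)]^{n+1}}\,(K_n-J_n)\Big[(1-\epsilon u^2)H_d-H_a\Big]\ } \tag{2.13}
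$$

The moment formulae of ref. [5] have the same form, with $\zeta$ set to zero and $\Delta$ replaced by $1-\epsilon u^2$. That denominator vanishes inside the integration range when $Q^2<m^2$, whereas $\Delta\ge1$. Equations (2.12, 2.13) thus give a Mellin representation of the mass-corrected structure functions for all $Q^2>0$.

**The expansion to all orders.** Since $u(1-u)\le1/4$, the binomial series for powers of $\Delta$ converges uniformly when $|\epsilon|<4$. Hence, for $Q^2>m^2/4$,

$$
\int_0^1du\,\frac{u^{n-1}\zeta^lF}{\Delta^{n+1}}=\sum_{j=0}^\infty\epsilon^{j+l}\binom{n+l+j}{j}\sum_{p=0}^j(-1)^{j+p}\binom jpF_{n+l+j+p}. \tag{2.14}
$$

The order $\epsilon^k$ of eqs. (2.12, 2.13) is therefore an explicit finite combination of $a_N$ and $d_N$, with $N=n+k,\dots,n+2k$. To first order,

$$
\hat g_1^{\,n}=a_n+\epsilon\Big[-(n+1)a_{n+1}+\frac{n(n+1)}{(n+2)^2}\big(na_{n+2}+4d_{n+2}\big)\Big]+O(\epsilon^2), \tag{2.15}
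$$

$$
\begin{aligned}
\hat g_2^{\,n}={}&\frac{n-1}{n}(d_n-a_n)+\epsilon\Big[-n(d_{n+1}-a_{n+1})\\
&+\frac{n(n-1)}{(n+2)^2}\big(nd_{n+2}-(n+1)a_{n+2}\big)\Big]+O(\epsilon^2).
\end{aligned}\tag{2.16}
$$

These differ from the first-order formulae of ref. [5] only by the terms of index $n+1$. Those terms cancel the growth of the correction with $n$.

The coefficients can also be given pointwise. Let $R=1-z(1-2\xi)$, so that $1+t=\xi R/X$. Lagrange's inversion formula [13], applied to eq. (2.8), gives

$$
\frac{F(\xi)}{1+t}=\sum_{j=0}^\infty\epsilon^j\,\frac{X^{j+1}}{j!}\frac{d^j}{dX^j}\Big[X^{j-1}(1-X)^jF(X)\Big]. \tag{2.17}
$$

For $F=u^{p+1}(1-u)^q$, the $j$-th term is $z^jF(X)P_j^{(p,q)}(1-2X)$, and eq. (2.17) is the classical generating function of the Jacobi polynomials [14].

Inserting eqs. (2.17) and (2.9) in eq. (2.3) determines every coefficient of

$$
g_i=\sum_{j=0}^\infty z^jc_{ij}(X). \tag{2.18}
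$$

For example, $c_{10}=a$ and

$$
c_{11}=X\big[(1-X)a'-5a+8G_a-4H_a+4d-12G_d+8H_d\big]. \tag{2.19}
$$

**Convergence at fixed $X$.** We now prove our main result.

*For every $0<X<1$, the series (2.18) converge for $|z|<1$, and hence at every physical point with $Q^2>0$. For each $\lambda<1$ there is a constant $C_\lambda$, independent of $X$, $z$ and $k$, such that*

$$
\Big|g_i-\sum_{j=0}^kz^jc_{ij}(X)\Big|\le C_\lambda\,X^{-\alpha}(1-X)^\beta\,\frac{(z/\lambda)^{k+1}}{1-z/\lambda}\qquad(0\le z<\lambda). \tag{2.20}
$$

Fix $X$ and let $z$ be complex. Solving eq. (2.8) gives

$$
R=\sqrt{1-2(1-2X)z+z^2},\qquad \xi=\frac{2X}{1-z+R},\qquad v=\frac{1-z}{R}. \tag{2.21}
$$

The zeros of $R^2$ are $z=e^{\pm i\chi}$, with $\cos\chi=1-2X$. So $R$ is analytic for $|z|<1$, and $|R|\ge1-|z|$ there. The denominator of $\xi$ equals 2 at $z=0$. It cannot vanish elsewhere, because $(1-z+R)(1-z-R)=-4zX$. Thus $\xi$ and $v$ are analytic for $|z|<1$.

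The key point is that $\xi$ stays inside the disc $\mathcal D\subset\Omega$ whose diameter is $[0,1]$. It starts at $\xi=X\in\mathcal D$, and by eq. (2.8) it never equals 0 or 1. Suppose it reached another point of the boundary circle. The triangle $0,\xi,1$ would then have a right angle at $\xi$, so $|\xi||1-\xi|=|\mathrm{Im}\,\xi|$. This would give

$$
|\xi||1-\xi|\le|\xi-X|=|z|\,|\xi||1-\xi|,
$$

which contradicts $|z|<1$. By eqs. (2.4, 2.5), $g_i$ is therefore analytic for $|z|<1$. In the physical region $z\le\epsilon/(1+\epsilon)<1$, which proves the first assertion.

For the bound, rewrite eq. (2.8) in the two forms

$$
\xi=\frac{X}{1-z(1-\xi)},\qquad 1-\xi=\frac{1-X}{1+z\xi}. \tag{2.22}
$$

In $\mathcal D$ we have $|\xi|^2+|1-\xi|^2<1$. Hence, for $|z|\le\lambda$,

$$
|\xi|\ge\frac{X}{1+\lambda},\qquad |1-\xi|\le\frac{1-X}{1-\lambda},\qquad |\arg(1-\xi)|\le\arcsin\lambda,\qquad |v|\le\frac{1+\lambda}{1-\lambda}. \tag{2.23}
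$$

All these $\xi$ lie in a single sector $|\arg y|\le\varphi<\pi/2$, with $\varphi$ depending only on $\lambda$. For $|1-\xi|\le\delta$, with $\delta$ small, this follows from $y=(1-\xi)(1+O(\delta))$. For $|1-\xi|\ge\delta$, it follows from $\mathrm{Re}\,y>\delta^2/2$ and $|\mathrm{Im}\,y|<\pi/2$.

Let $M$ be a constant for which eq. (2.6) holds in this sector for all six functions in eqs. (2.4, 2.5). Let $P_\lambda$ bound the sum of the moduli of their coefficients for $|v|\le(1+\lambda)/(1-\lambda)$. Then, for $|z|\le\lambda$,

$$
|g_i|\le C_\lambda X^{-\alpha}(1-X)^\beta,\qquad C_\lambda=MP_\lambda(1+\lambda)^\alpha(1-\lambda)^{-\beta}.
$$

Cauchy's inequality gives $|c_{ij}|\le C_\lambda\lambda^{-j}X^{-\alpha}(1-X)^\beta$. Summing over $j>k$ proves eq. (2.20).

The result has three complements.

First, the expansion of the moments is uniform in $n$. For $\epsilon<\lambda$ and real $n>\alpha$, integrating eq. (2.20) shows that the error of $\hat g_i^{\,n}$ at order $k$ is at most

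$$
C_\lambda\,\frac{(\epsilon/\lambda)^{k+1}}{1-\epsilon/\lambda}\,B(n+k+1-\alpha,\beta+1). \tag{2.24}
$$

The Euler function here is smaller than $B(n-\alpha,\beta+1)$, which sets the size of the massless moment. No factor $n^{k+1}$ appears.

Second, the radius $|z|=1$ is sharp. As $z\to e^{i\chi}$, we have $v\to\infty$ and $\xi\to\frac12(1-e^{-i\chi})\in\Omega$. The $v^5$ term is then unbounded unless $H_a-2H_d$ vanishes at that point. If $a\not\equiv2d$, this happens only for isolated $X$.

Third, $X$ is the only variable of the form $X_c=Q^2/(2m\nu+cm^2)$ for which eq. (2.20) can hold. Indeed, $\xi=X_c+\epsilon X_c^2(c-X_c)+O(\epsilon^2)$, so the first-order term of $g_1$ contains $(c-X_c)\,a'(X_c)$. For $a=(1-u)^\beta$ with $\beta>0$, this is of order $(1-X_c)^{\beta-1}$ unless $c=1$.

**Convergence at fixed $x$.** At fixed $x$, Lagrange's formula gives

$$
\frac{F(\xi)}{1+t}=\sum_{j=0}^\infty(-\epsilon)^j\,\frac{x^{j+1}}{j!}\frac{d^j}{dx^j}\big[x^{2j-1}F(x)\big].
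$$

This generates the conventional series of refs. [5,8,10]. Define

$$
\epsilon_c(x)=\begin{cases}1/(4x^2),&0<x\le\frac12,\\[2pt](1-x)/x,&\frac12\le x<1.\end{cases} \tag{2.25}
$$

*The conventional series for $g_1$ and $g_2$ converge for $|\epsilon|<\epsilon_c(x)$. For $x<\frac12$, both have radius exactly $\epsilon_c$, provided $H_a(2x)\ne2H_d(2x)$. For $x>\frac12$, at least one has radius exactly $\epsilon_c$, provided $a$ or $d$ is not analytic at $u=1$. If $d=0$, this last statement holds for each series separately.*

Since $\epsilon_c\le1/(4x^2)$, the function $r$ is analytic for $|\epsilon|<\epsilon_c$, with $\mathrm{Re}\,r>0$. Hence $v$ is analytic and $\mathrm{Re}\,\xi>0$. The Taylor coefficients of $\xi/x$ in $-\epsilon x^2$ are the Catalan numbers, which are positive. Therefore

$$
|\xi(\epsilon)|\le\xi(-|\epsilon|)<\xi(-\epsilon_c)=\min(2x,1).
$$

So $\xi\in\Omega$, and convergence follows from eqs. (2.4, 2.5).

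For $x<\frac12$, let $\epsilon\to-\epsilon_c$. Then $v\to\infty$ and $\xi\to2x\in\Omega$, and the $v^5$ term is unbounded.

For $x>\frac12$, the point $\epsilon=-\epsilon_c$ has $\xi=1$, $r=2x-1>0$ and $d\xi/d\epsilon=-x/r\ne0$. We may therefore use $u=\xi$ as a local coordinate, with $v=u/(2x-u)$. If both radii exceeded $\epsilon_c$, then $g_1$ and $g_2$ would be analytic in $u$ near $u=1$.

Now $G_f=-uH_f'$ and $f=(u\,d/du)^2H_f$. Equations (2.4, 2.5) thus form a linear second-order differential system for $(H_a,H_d)$, with coefficients and right-hand sides analytic near $u=1$. The determinant of the coefficients of $a$ and $d$ is

$$
\det\begin{pmatrix}\frac12v^2(1+v)&v(1-v^2)\\[2pt]-\frac12v^2(1+v)&v^3\end{pmatrix}=\tfrac12v^3(1+v)\ne0 .
$$

So $u=1$ is an ordinary point of the system, and every solution is analytic there. Then $a$ and $d$ are analytic at $u=1$, contrary to the hypothesis. For $d=0$, the same argument applies to each equation alone, since $v^2(1+v)\neq0$. This completes the proof.

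In physical terms,

$$
\frac{\epsilon}{\epsilon_c}=\frac{Q^2}{\nu^2}\quad(x\le\tfrac12),\qquad \frac{\epsilon}{\epsilon_c}=\frac{m^2}{W^2-m^2}\quad(x\ge\tfrac12). \tag{2.26}
$$

For $Q^2>m^2$, every $x\le\frac12$ satisfies both $\epsilon<\epsilon_c$ and $W^2>2m^2$. The boundary of the region of convergence is then simply

$$
W^2=2m^2,\qquad W\simeq1.33\ \text{GeV}. \tag{2.27}
$$

At $Q^2=m^2$ this is $x=\frac12$. For $Q^2<m^2$ the boundary is $\nu^2=Q^2$.

## 3. Phenomenology

**The regularity assumption in QCD.** The usual input densities, including both families fitted in ref. [5], are finite sums of terms $u^p(1-u)^b$ or $u^p\ln^b(1/u)$. If all the exponents satisfy $b\ge\beta_0>0$, they belong to $\mathcal A(\alpha,\beta_0)$ for some $\alpha$. We show that next-to-leading-order evolution and convolution with the coefficient functions preserve this type of regularity.

We use two facts about the transform $f_N=\int_0^\infty dy\,e^{-Ny}f(e^{-y})$. Fix $\alpha'>\alpha$, and let $\Sigma_\delta$ be the sector $|\arg(N-\alpha')|\le\pi-\delta$.

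(i) Let $f$ be analytic for $\mathrm{Re}\,y>0$, and $O(|y|^be^{\alpha\,\mathrm{Re}\,y})$ in each sector $|\arg y|\le\varphi<\pi/2$, with $b>-1$. Then $f_N$ is analytic off $(-\infty,\alpha]$, and it is $O(|N|^{-b-1})$ in each $\Sigma_\delta$.

To see this, rotate the integration ray to $\arg y=-\frac12\arg(N-\alpha)$. On that ray $\mathrm{Re}[(N-\alpha)y]\ge|N-\alpha||y|\sin(\delta/2)$.

(ii) Conversely, if $f_N$ has these properties with $b>0$, then $f\in\mathcal A(\alpha'',b)$ for every $\alpha''>\alpha'$.

To see this, take $|\arg y|\le\varphi$ and $\delta<\pi/2-\varphi$. Deform the inversion contour into the two rays $N=\alpha'+1/|y|+\tau e^{\pm i(\pi-\delta)}$, $\tau\ge0$. On them

$$|N|\ge\frac{\sin\delta}{|y|},\qquad |e^{Ny}|\le \exp\big[1+\alpha'\,\mathrm{Re}\,y-\tau|y|\cos(\delta+\varphi)\big].$$

The integral is therefore analytic in $y$ and $O(|y|^be^{\alpha'\mathrm{Re}\,y})$. Since $|y|\le C|1-u|(1+|y|)$ in the sector, eq. (2.6) follows with $\alpha''$ in place of $\alpha$.

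The polarized splitting and coefficient functions at this order [15] consist of $\delta(1-u)$, plus distributions and regular parts. The regular parts are built from $\ln u$, $\ln(1\pm u)$, $\mathrm{Li}_2(\pm u)$ and rational functions with poles only at $u=\pm1$. They grow at most logarithmically at $u=0$ and $u=1$. They therefore satisfy (i) with $b=-\frac12$.

The moments of the plus distributions are polynomials in polygamma functions. In the splitting functions only $[1/(1-u)]_+$ occurs. It appears on the diagonal with a positive coefficient, and its moment is $-\ln N+O(1)$. In $\Sigma_\delta$ the coefficient functions are thus $O(1+|\ln N|^2)$, and the anomalous dimension matrix is

$$
\gamma(N,Q^2)=-A(Q^2)\ln N+O(1), \tag{3.1}
$$

with $A$ diagonal and positive. Both are analytic off $(-\infty,\alpha]$.

The solution of the linear equation $\partial f_N/\partial\ln Q^2=\gamma f_N$ is analytic in $N$ wherever $\gamma$ and the input are. If $A_{\min}$ is the smallest entry of $A$, eq. (3.1) gives

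$$
\frac{\partial\|f_N\|^2}{\partial\ln Q^2}\le\big(-2A_{\min}\ln|N|+C\big)\|f_N\|^2 .
$$

For $Q^2\ge Q_0^2$ we obtain

$$
\|f_N(Q^2)\|=O\big(|N|^{-\beta_0-1-\kappa}\big),\qquad \kappa=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}A_{\min}\ge0 .
$$

By (ii), the massless structure function $a$ belongs to $\mathcal A(\alpha'',\beta)$ for every $0<\beta<\beta_0+\kappa$. The twist-3 function $d$ obeys no closed evolution equation at finite $N_c$, so its regularity remains an assumption. It holds for $d=0$ and for the parametrizations above.

QCD also produces the endpoint singularity required for eq. (2.27). Consider a nonsinglet input that behaves as a nonzero constant times $(1-u)^{\beta_0}$. Its anomalous dimension is $-A\ln N+B+o(1)$, and its coefficient function grows as $(\alpha_sC_F/2\pi)\ln^2N$. Hence

$$a_N\sim c\,N^{-\beta_0-1-\kappa}\ln^2N,\qquad c\neq0 .$$

A nonzero function analytic at $u=1$ has moments asymptotic to an integer power of $N$, by Watson's lemma. So $a$ is singular at $u=1$. For the twist-2 part of $g_1^p-g_1^n$ at next-to-leading order, the conventional series therefore diverges whenever $x>\frac12$ and $W^2<2m^2$.

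**Comparison with earlier numerical work.** The twist-2 expression for $F_2$ [2] can be written as

$$
F_2=\tfrac14v(1+v)^2F_2^{(0)}(\xi)+\tfrac34v(1-v^2)\big[(1+v)\,\xi\,h(\xi)+(1-v^2)\,\ell(\xi)\big], \tag{3.2}
$$

where

$$h(u)=\int_u^1du'\,\frac{F_2^{(0)}(u')}{u'^2},\qquad \ell(u)=\int_u^1du'\,h(u').$$

This has the same structure as eq. (2.4), with $v^5$ coefficient $\frac34\ell$. The two convergence statements of Sect. 2 therefore apply to it, with $\ell$ in the role of $H_a-2H_d$.

Ref. [10] used $F_2^{(0)}\propto\sqrt u\,(1-u)^3$. Because the exponent at $u=1$ is an integer, this function is analytic in the whole half plane $\mathrm{Re}\,u>0$. Also $\ell(2x)\neq0$ for $x\ne\frac12$. The radius of convergence is then $1/(4x^2)$ on both sides of $x=\frac12$, and the boundary is $x=Q/2m$.

At $Q^2=1$ GeV$^2$ this boundary is $W=1.33$ GeV. At $Q^2=2$ GeV$^2$ it is $x=0.754$, or $W=1.24$ GeV. Ref. [10] lost control of its finite sums at $W\simeq1.3$ GeV and at $x\simeq0.74$ respectively, close to these values. The reach below $W=\sqrt2\,m$ is a consequence of the integer exponent. With a singular endpoint, the boundary at $Q^2=2$ GeV$^2$ moves to $x=0.694$. Inside the boundary, the series sums to the Georgi–Politzer expression.

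**Size of the expansion parameters.** For $x\ge\frac12$, the conventional series is governed by $m^2/(W^2-m^2)$, whatever the value of $Q^2$. This equals 0.28 at $W^2=4$ GeV$^2$ and 1.38 at the $\Delta(1232)$. At $Q^2=2$ GeV$^2$ the corresponding values of $z$ are 0.15 and 0.25, and they decrease as $1/Q^2$. By eq. (2.26), $z<\epsilon/\epsilon_c$ for all $x\ge\frac14$. At small $x$ the conventional series converges faster.

The difference matters already at first order. Take $d=0$ and $a=u^p(1-u)^\beta$ with $\beta>0$, and let $\epsilon\to0$ at fixed $w=W^2/m^2>1$. Equations (2.4) and (2.22) give $g_1=(w\epsilon)^\beta(1+O(\epsilon))$. In the conventional first-order formula the dominant terms are $a(x)-\epsilon x^3a'(x)$, with $1-x\simeq(w-1)\epsilon$. Hence

$$
\frac{g_1^{\text{first order at fixed }x}}{g_1}\ \longrightarrow\ \Big(1-\frac1w\Big)^{\beta-1}\Big(1+\frac{\beta-1}{w}\Big),\qquad
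\frac{g_1^{\text{first order at fixed }X}}{g_1}=1+O(\epsilon^2). \tag{3.3}
$$

The second relation follows from eq. (2.20). For $\beta=3$ and $W^2=4$ GeV$^2$, the first limit is 0.88. At a fixed cut on $W$, the error of the conventional formula does not vanish as $Q^2$ grows, while that of eq. (2.15) falls as $m^4/Q^4$.

Equation (3.3) is an asymptotic statement. It does not conflict with the deviations of at most 1.8% found in ref. [8] for $Q^2\le10$ GeV$^2$, where terms of order $\epsilon$ are not negligible. Nor do we claim that the new first-order formula is closer to the exact one at every point of that region.

## 4. Conclusions

We have obtained closed twist-2 and twist-3 formulae for the Bloom–Gilman moments of $g_1$ and $g_2$, which exist for all $Q^2>0$, together with their expansion to all orders. At fixed $X$, the structure functions are power series in $m^2/(Q^2+W^2)$ that converge throughout the physical region. At every order the truncation error has the same endpoint bound as the massless structure function. At first order, the change from the formulae of ref. [5] is the use of $X$ as the Mellin variable and one additional moment.

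We have also determined the radius of convergence of the conventional expansion. For $Q^2>m^2$ and distributions singular at the endpoint, its boundary is $W=\sqrt2\,m$. The same analysis accounts for the breakdown observed numerically in ref. [10].

These results concern kinematic corrections only. The series converges to the standard operator-product expression, which does not vanish at $x=1$, and it says nothing about the size of dynamical higher twists. We have verified the regularity assumption for twist 2 at next-to-leading order with massless quarks. Heavy-quark thresholds, threshold resummation and inputs with singularities inside $\Omega$ would need a separate analysis.

## References

1. O. Nachtmann, Nucl. Phys. B63 (1973) 237.
2. H. Georgi and H. D. Politzer, Phys. Rev. D14 (1976) 1829.
3. S. Wandzura, Nucl. Phys. B122 (1977) 412.
4. S. Matsuda and T. Uematsu, Nucl. Phys. B168 (1980) 181.
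5. A. Piccione and G. Ridolfi, Nucl. Phys. B513 (1998) 301, hep-ph/9707478.
6. J. Blümlein and A. Tkabladze, Nucl. Phys. B553 (1999) 427, hep-ph/9812478.
7. N. Sato, W. Melnitchouk, S. E. Kuhn, J. J. Ethier and A. Accardi, arXiv:1601.07782.
8. A. V. Sidorov and D. B. Stamenov, hep-ph/0604092.
9. R. D. Ball et al. (NNPDF Collaboration), arXiv:1303.7236.
10. F. M. Steffens, M. D. Brown, W. Melnitchouk and S. Sanches, arXiv:1210.4398.
11. E. D. Bloom and F. J. Gilman, Phys. Rev. Lett. 25 (1970) 1140.
12. A. De Rújula, H. Georgi and H. D. Politzer, Ann. Phys. 103 (1977) 315.
13. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Sect. 7.32.
14. G. Szegő, *Orthogonal Polynomials*, Sects. 4.3 and 4.4.
15. R. Mertig and W. L. van Neerven, Z. Phys. C70 (1996) 637; W. Vogelsang, Phys. Rev. D54 (1996) 2023.
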